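\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title{The exact rate of convergence in the noncentral limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of convergence in the noncentral limit theorem of Rosenblatt, Taqqu, Dobrushin and Major. For a class of long memory Gaussian sequences that contains fractional Gaussian noise, and for every square integrable function of Hermite rank $q\ge2$, we prove an Edgeworth expansion of the law of the normalized sums around the Hermite distribution. In Kolmogorov distance it needs no smoothness, no higher moment and no nonlattice condition. It also holds in total variation when the summands have an absolutely continuous component. The expansion gives the exact order of the error unless an explicit constant vanishes. For the Hermite variations of fractional Brownian motion this order is $n^{2q(1-H)-1}$, the $2q$th power of the bound of Breton and Nourdin.
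\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<\frac12$ and a Brownian motion $W$ indexed by $\RR$. For an integer $j\ge1$ with $j\alpha<1$, the {\it Hermite process} of order $j$ is
\[
Z_j(t)=C_\alpha^j\int_{\RR^j}\Big(\int_0^t\prod_{i=1}^j(s-x_i)_+^{\gamma}\,ds\Big)dW_{x_1}\cdots dW_{x_j},\qquad \gamma=-\frac{1+\alpha}2,
\]
where $C_\alpha>0$ is fixed by $C_\alpha^2\int(s-x)_+^\gamma(t-x)_+^\gamma dx=|s-t|^{-\alpha}$. We put $Z_0(t)=t$ and $Z_j=Z_j(1)$. These are the generalized Rosenblatt processes of \cite{BT2,BN} with equal exponents.

They owe their importance to the noncentral limit theorem \cite{Ro,Ta1,DM,Ta2}. Let $\{X_k\}$ be a stationary Gaussian sequence with mean zero, variance one and covariance $\rho(k)\sim\kappa k^{-\alpha}$, $\kappa>0$. Let
\[
\varphi=H_q+\sum_{j>q}c_jH_j,\qquad E[\varphi(X_0)^2]<\infty,\qquad q\ge2,\quad q\alpha<1,
\]
where the $H_j$ are the monic Hermite polynomials. Set $r_n=\kappa n^{-\alpha}$ and $a_n=nr_n^{q/2}$. The theorem says that
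\[
S_n=\frac1{a_n}\sum_{k=1}^n\varphi(X_k)
\]
converges in law to $Z_q$. This paper is about the speed of that convergence.

For Gaussian limits of multiple integrals the optimal rate is known \cite{BBNP,NP2}. Rates for the mixed Gaussian limits of generalized Rosenblatt processes were given by Bai and Taqqu \cite{BT2} and by Bell and Nualart \cite{BN}. For the noncentral limit theorem itself, the rates that we know of are upper bounds. Breton and Nourdin \cite{BrN} used an inequality of Davydov and Martynova to bound the total variation distance by $Cn^{-(1-q\alpha)/(2q)}$ when $X$ is fractional Gaussian noise and $\varphi=H_q$; see also \cite{NV} for $q=2$. Bounds in Kolmogorov distance for general $\varphi$, in the setting of random fields, are due to Leonenko, Anh, Olenko and Vaskovych \cite{LA,ALO,ALOV}. These works estimate a mean square error and convert it into a distance between laws. For smooth functionals the loss in this conversion can be reduced by the regularization lemmas of \cite{BCP}. As we shall see, however, the mean square error itself does not in general give the right order.

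A rate requires more than the asymptotic equivalence of $\rho$. We assume:
\begin{itemize}
\item[(H1)] $\rho(k)=\kappa k^{-\alpha}(1+O(k^{-\beta}))$ for some $\beta>1-q\alpha$.
\item[(H2)] The spectral measure of $X$ is at least $c_0|\lambda|^{\alpha-1}d\lambda$ on $[-\pi,\pi]$, for some $c_0>0$.
\end{itemize}
Both hold for fractional Gaussian noise, and for fractional ARIMA sequences whose polynomials have no zero on the unit circle. Nothing further is assumed about $\varphi$. With $\min\emptyset=\infty$, define
\[
p=\min\{j>q:c_j\ne0\},\qquad
m=\begin{cases}p,&q\text{ odd},\\ \min\{j>q:c_j\ne0,\ j\text{ even}\},&q\text{ even}.\end{cases}
\]
Our main result, Theorem \ref{main}, is an Edgeworth expansion for $S_n$. It implies (Corollary \ref{order}) that the Kolmogorov distance satisfies
\begin{equation}\label{rate}
d_K(S_n,Z_q)\asymp n^{-(1-q\alpha)}+n^{-(p-q)\alpha}+n^{-(m-q)\alpha/2},
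\end{equation}
where the middle term is multiplied by $\log n$ if $p\alpha=1$. There is one exception, as there is in the classical Berry--Esseen theorem when the third moment vanishes: if the first term strictly dominates and the constant $b$ in (\ref{b}) is zero, the convergence is faster. The same order holds in total variation if the law of $\varphi(X_0)$ has an absolutely continuous component. In the lattice case we obtain a local limit theorem with the same precision.

For example, the quadratic variation of fractional Brownian motion with $H>\frac34$ is at total variation distance of exact order $n^{3-4H}$ from the Rosenblatt law, whereas \cite{BrN} gives $n^{3/4-H}$. For the sums of $|X_k|$, formula (\ref{rate}) changes regime at $\alpha=\frac13$, and not at $\alpha=\frac14$, where the second term of the Hermite expansion stops having long memory.

The proof rests on a general second order expansion, Theorem \ref{general}. After conditioning on a suitable Gaussian vector, $S_n$ becomes a sum of a fixed number of independent blocks, each close to a polynomial in one Gaussian variable. Each block has a small smoothing effect. Every term of the expansion involves at most three blocks, so the other blocks can be used to smooth the test function. The argument also shows that $Z_q$ has a Schwartz density, a fact already proved in \cite{LNNT} for $q=2$ and by Moldavskaya \cite{Mo} for all $q$.

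\section{Preliminaries}

Constants $C,c>0$ may depend on $X$, on $\varphi$ and on fixed parameters, but not on $n$ or on a test function. A sequence is {\it negligible} if it is $O(n^{-k})$ for every $k$. We write $\|g\|$ for the supremum norm. The facts about Gaussian variables used without proof can be found in \cite{NP1}.

\subsection{Wick powers}
If $Y$ is centered Gaussian with variance $v$, then $\wick{Y^j}=H_j(Y;v)$, where $H_j(y;v)=v^{j/2}H_j(y/\sqrt v)$. If $\xi$ is standard Gaussian,
\begin{equation}\label{heat}
\partial_yH_j=jH_{j-1},\qquad \partial_vH_j=-\tfrac12\partial_y^2H_j,\qquad E[H_j(y+\sigma\xi;v+\sigma^2)]=H_j(y;v).
\end{equation}
For a centered Gaussian pair $(Y,Y')$ the product formula reads
\begin{equation}\label{prod}
\wick{Y^j}\ \wick{Y'^k}=\sum_{i=0}^{j\wedge k}i!\binom ji\binom kiE[YY']^i\,\wick{Y^{j-i}Y'^{k-i}}.
\end{equation}
By hypercontractivity, all $L^k$ norms, $2\le k<\infty$, are equivalent on Gaussian polynomials of bounded degree.

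Put $\eps_n^2=n/a_n^2=\kappa^{-q}n^{q\alpha-1}$ and, for $0\le j\le\infty$,
\[
w_n(j)=\begin{cases}r_n^{j-q},&j\alpha<1,\\ \eps_n^2\log n,&j\alpha=1,\\ \eps_n^2,&j\alpha>1.\end{cases}
\]
Then $a_n^{-2}\sum_{k,l\le n}(1+|k-l|)^{-j\alpha}\asymp w_n(j)\ge c\eps_n^2$. Let $\{Y_k\}$ be a centered stationary Gaussian sequence with covariance equivalent to $\kappa k^{-\alpha}$. If the expansion of $\psi(Y_0)\in L^2$ in Wick powers has no term of order less than $j$, and $|h_k|\le1$, orthogonality gives
\begin{equation}\label{var}
\Big\|\frac1{a_n}\sum_{k=1}^nh_k\psi(Y_k)\Big\|_2^2\le Cw_n(j)\|\psi(Y_0)\|_2^2.
\end{equation}
We fix an integer $J_0>1/\alpha$, so that $w_n(J_0)=\eps_n^2$.

We use the noncentral limit theorem in its joint form \cite{DM,BT1}.

\begin{theorem}\label{nclt}
Let $\zeta_n(s)=r_n^{-1/2}Y_{\lceil ns\rceil}$, $0<s\le1$. The processes $\int_0^t\wick{\zeta_n(s)^j}\,ds$, $j\alpha<1$, converge jointly to the processes $Z_j(t)$ in the sense of finite dimensional distributions.
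\end{theorem}

\subsection{Malliavin derivatives}
Let $\zeta$ be a centered Gaussian process on $(0,1]$ with covariance $\Gamma$, constant on the intervals of a finite partition. Let $\Phi$ be a smooth function of its values, with derivatives of polynomial growth. The Malliavin derivative of $\Phi$ in the direction of $\zeta(s)$ is
\[
D_s\Phi=\partial_z\Phi(\zeta+z\Gamma(s,\cdot))\big|_{z=0}.
\]
Integration by parts gives, for $a,a'\ge0$ and $j\ge J$,
\begin{equation}\label{ibp}
E[\wick{\zeta(s)^a\zeta(t)^{a'}}\,\Phi]=E[D_s^aD_t^{a'}\Phi],\qquad
E[\wick{\zeta(s)^j}\,\Phi]=E[\wick{\zeta(s)^{j-J}}\,D_s^J\Phi].
\end{equation}

\subsection{Band-limited functions}
Let $\BB_t$ be the space of bounded functions whose Fourier transform is supported in $[-t,t]$. Let $\BB_\infty$ be the space of smooth functions that are bounded together with all their derivatives. Bernstein's inequality states that $\|g'\|\le t\|g\|$ for $g\in\BB_t$, and it also holds for the $L^1$ norm. We fix a real even Schwartz function $K$ such that $\widehat K=1$ on $[-\frac12,\frac12]$ and $\widehat K=0$ outside $[-1,1]$, and we put $K_t(y)=tK(ty)$.

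\section{A second order expansion for conditionally independent sums}

A probability measure $\nu$ acts on functions by $\nu g(y)=\int g(y+z)\nu(dz)$. Fix $\vartheta\in(0,1]$ and $C_0>0$. We say that $\nu$ is {\it smoothing up to} $T\in[1,\infty]$ if
\[
\|\nu g'\|\le C_0t^{1-\vartheta}\|g\|\qquad\text{for all finite }t\in[1,T]\text{ and all }g\in\BB_t.
\]
This improves Bernstein's inequality by the factor $t^{-\vartheta}$. The gains multiply under convolution.

\begin{lemma}\label{conv}
Let $\nu_1,\dots,\nu_k$ be smoothing up to $4T$, where $T\in[1,\infty]$, and let $0\le l<k\vartheta$. Then
\[
\|\nu_1\cdots\nu_k\,g^{(l)}\|\le C\|g\|,\qquad g\in\BB_T,
\]
where $C$ depends only on $k,l,\vartheta$ and $C_0$.
\end{lemma}

\begin{proof}
Suppose $T<\infty$, and let $t_*$ be the power of two in $(2T,4T]$. We have the Littlewood--Paley decomposition
\[
g=g*K_1+\sum_{t=2,4,\dots,t_*}g_t,\qquad g_t=g*(K_t-K_{t/2}).
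\]
The first term contributes at most $C\|g\|$. Each $g_t$ is bounded by $C\|g\|$ and has its spectrum in $\{t/4\le|\lambda|\le t\}$. A bounded function $u$ with spectrum in this set has a primitive in $\BB_t$ of norm at most $C\|u\|/t$, obtained by multiplying $\widehat u$ by a smooth cutoff of $1/(i\lambda)$ at scale $t$. Hence $\|\nu_iu\|\le Ct^{-\vartheta}\|u\|$, and the spectrum of $\nu_iu$ lies in the same set. Thus $g_t$ contributes at most $Ct^{l-k\vartheta}\|g\|$, which is summable. If $T=\infty$, apply this to $g*K_t$ and let $t\to\infty$.
\end{proof}

The next lemma is a variant of van der Corput's lemma.

\begin{lemma}\label{vdc}
Let $P$ be a real polynomial of degree $q\ge2$ with leading coefficient at least $c>0$, and let $\xi$ be standard Gaussian. Suppose that $G\in C^1(\RR^2)$ satisfies $|G|\le1$, $|\partial_yG(y,x)|\le t$ and $E[\sup_y|\partial_xG(y,\xi)|]\le t\Theta$. Then
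\[
|E[(\partial_yG)(P(\xi),\xi)]|\le Ct\,(t^{-1}+\Theta)^{1/q},
\]
where $C$ depends only on $q$ and $c$. In particular, the law of $P(\xi)$ is smoothing up to $\infty$ for any $\vartheta\le1/q$, uniformly in the lower order coefficients of $P$.
\end{lemma}

\begin{proof}
Let $s>0$. Factoring $P'$ shows that $\{|P'|\le s\}$ has Lebesgue measure at most $Cs^{1/(q-1)}$, so this set contributes at most $Cts^{1/(q-1)}$. Its complement is a union of at most $3q$ intervals on which $P'$ is monotone. On each of them,
\[
(\partial_yG)(P(x),x)=\frac1{P'(x)}\Big(\frac d{dx}\big[G(P(x),x)\big]-(\partial_xG)(P(x),x)\Big),
\]
and the supremum and the total variation of $e^{-x^2/2}/|P'(x)|$ are at most $C/s$. Integrating the first term by parts, we find that these intervals contribute at most $C(1+t\Theta)/s$. Now choose $s=(t^{-1}+\Theta)^{(q-1)/q}$. For the last assertion take $G(y,x)=g(y_0+y)$ and $\Theta=0$.
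\end{proof}

In the following theorem all random objects depend on $n$, while $M$, $\vartheta$ and $C_0$ do not.

\begin{theorem}\label{general}
Let $(M-3)\vartheta>3$, $T_n\ge1$ and $w_n\to0$. Suppose that the pairs $(P_i,R_i)$, $1\le i\le M$, are conditionally independent given a $\sigma$-field $\GG$, and that for each $i$:
\begin{itemize}
\item[(i)] The conditional law of $P_i$ is almost surely smoothing up to $\infty$.
\item[(ii)] Outside an event in $\GG$ of probability $o(w_n)$, the conditional law of $P_i+R_i$ is smoothing up to $4T_n$.
\item[(iii)] The sequence $R_i^2/w_n$ is uniformly integrable.
\end{itemize}
Put $F=\sum P_i$ and $R=\sum R_i$. Then, uniformly over $g\in\BB_{T_n}$ with $\|g\|\le1$,
\[
E[g(F+R)]=E\big[g(F)+Rg'(F)+\tfrac12R^2g''(F)\big]+o(w_n).
\]
\end{theorem}

\begin{proof}
We use Lindeberg's replacement method, conditionally on $\GG$. Let $\mu_i$ and $\nu_i$ be the conditional laws of $P_i$ and $P_i+R_i$. Define
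\[
\Delta_i=\nu_i-\mu_i,\qquad L_ig(y)=E[R_ig'(y+P_i)|\GG],\qquad Q_ig(y)=\tfrac12E[R_i^2g''(y+P_i)|\GG].
\]
These operators commute with each other, with $\mu_i,\nu_i$, and with differentiation. Put $\eta^2=\sum_iE[R_i^2|\GG]$ and $\eta_*=\sum_iE[R_i^2\wedge|R_i|^3\,|\GG]$. By Taylor's formula, $\|\Delta_ig\|$ and $\|L_ig\|$ are at most $\eta\|g'\|$, and
\begin{equation}\label{taylor}
\|(\Delta_i-L_i)g\|\le\eta^2\|g''\|,\qquad \|(\Delta_i-L_i-Q_i)g\|\le\eta_*(\|g''\|+\|g'''\|).
\end{equation}
Expand $\prod(\mu_i+\Delta_i)$ and group the terms according to the first three factors $\Delta_i$ that they contain:
\[
\prod_l\nu_l=\prod_l\mu_l+\sum_i\Delta_i\prod_{l\ne i}\mu_l+\sum_{i<j}\Delta_i\Delta_j\prod_{l\ne i,j}\mu_l+\sum_{i<j<k}\Delta_i\Delta_j\Delta_k\prod_{\substack{l<k\\l\ne i,j}}\mu_l\prod_{l>k}\nu_l.
\]
Apply both sides to $g$ and evaluate at $0$. The left side gives $E[g(F+R)|\GG]$. On the right, replace $\Delta_i$ by $L_i+Q_i$ in the first sum, replace $\Delta_i\Delta_j$ by $L_iL_j$ in the second, and drop the third. The result is $E[g(F)+Rg'(F)+\frac12R^2g''(F)|\GG]$.

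Let $\Omega_n\in\GG$ be the event on which $\eta\le1$ and (ii) applies to every $i$. Each term contains at least $M-3$ factors $\mu_l$ or $\nu_l$. On $\Omega_n$, Lemma \ref{conv} shows that their product maps $g$ to a function whose first three derivatives are bounded by $C$. By (\ref{taylor}), the two conditional expectations then differ by at most $C(\eta_*+\eta^3)$. Outside $\Omega_n$ they differ by at most $C(1+\eta^2)$: the first is bounded by $1$, and the second involves no $\nu_l$, so that (i) and Lemma \ref{conv} apply to it.

By (iii), $\eta^2/w_n$ is uniformly integrable, and $R_i$ and $\eta$ tend to zero in probability. Hence $E[\eta_*]$, $E[\eta^3\mathbf 1_{\{\eta\le1\}}]$ and $\PP(\eta>1)\le E[\eta^2\mathbf 1_{\{\eta>1\}}]$ are all $o(w_n)$. Together with (ii), this also gives $E[(1+\eta^2)\mathbf 1_{\Omega_n^c}]=o(w_n)$. Taking expectations ends the proof.
\end{proof}

\section{Edgeworth expansion around the Hermite distribution}

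From now on (H1) and (H2) are in force. Five lemmas precede the main theorem. The first one produces the conditionally independent blocks. For an integer $M\ge1$, let $\Lambda_i=\{k:(i-1)/M<k/n\le i/M\}$, $1\le i\le M$.

\begin{lemma}\label{split}
We can realize $X$ as $X_k=Y_k+\sigma\xi_k$, where $0<\sigma<1$, $Y$ is stationary Gaussian, and the $\xi_k$ are independent standard Gaussian variables, independent of $Y$. For each $M$ and all large $n$, we can moreover write
\begin{equation}\label{dec}
Y_k=\omega_k+\sqrt{r_n}\,h_kx_i,\qquad k\in\Lambda_i,\quad 1\le i\le M.
\end{equation}
Here $\omega$ is a Gaussian vector, the $x_i$ are standard Gaussian, and $\omega,x_1,\dots,x_M,\xi$ are independent. The numbers $h_k\in[0,1]$ satisfy $n^{-1}\sum_{k\in\Lambda_i}h_k^q\ge c$.
\end{lemma}

\begin{proof}
Subtracting $\frac12c_0\pi^{\alpha-1}d\lambda$ from the spectral measure of $X$ leaves a measure that is at least $\frac12c_0|\lambda|^{\alpha-1}d\lambda$. This defines $\sigma$ and $Y$.

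Fix a nonzero smooth function $\chi$ with compact support in $(0,1)$ and $0\le\chi\le1$. For $0<\delta\le1$ set $h^i_k=\delta\chi(Mk/n-i+1)$. Then $\sum_k(h_k^i)^2\le\delta^2n$ and $\sum_k(h^i_{k+1}-h^i_k)^2\le C\delta^2/n$. Parseval's identity and H\"older's inequality give
\[
\int_{-\pi}^\pi|\widehat{h^i}(\lambda)|^2|\lambda|^{1-\alpha}d\lambda\le C\delta^2n^{\frac{1+\alpha}2}n^{-\frac{1-\alpha}2}=C\delta^2n^\alpha.
\]
Therefore, by the Cauchy--Schwarz inequality, for every $z\in\RR^n$,
\[
r_n\sum_{i=1}^M\langle z,h^i\rangle^2\le C\delta^2\int_{-\pi}^\pi|\widehat z(\lambda)|^2|\lambda|^{\alpha-1}d\lambda\le C\delta^2E\Big[\Big(\sum_{k=1}^nz_kY_k\Big)^2\Big].
\]
For a small $\delta$ independent of $n$, the matrix $\mathrm{Cov}(Y)-r_n\sum_ih^i\otimes h^i$ is thus nonnegative definite. We take it as the covariance of $\omega$, and put $h=\sum_ih^i$.
\end{proof}

Let $\zeta_n$ be the process of Theorem \ref{nclt} built from this sequence $Y$, let $\Gamma_n$ be its covariance, and set
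\[
F_{j,n}=\int_0^1\wick{\zeta_n(s)^j}\,ds,\qquad F_n=F_{q,n}.
\]
By decreasing $\beta$ we may assume that $\beta<1-(q-1)\alpha$. Then (H1) gives
\begin{equation}\label{cov}
\big|\Gamma_n(s,t)-|s-t|^{-\alpha}\big|\le C|s-t|^{-\alpha}\min\{1,(n|s-t|)^{-\beta}\}.
\end{equation}
In particular $|\Gamma_n(s,t)|\le C|s-t|^{-\alpha}$. We have $F_n=\sum P_i$ and $S_n=\sum(P_i+R_i)$, where
\begin{equation}\label{blocks}
P_i=\frac1{a_n}\sum_{k\in\Lambda_i}\wick{Y_k^q},\qquad R_i=\frac1{a_n}\sum_{k\in\Lambda_i}\big(\varphi(X_k)-\wick{Y_k^q}\big).
\end{equation}
Given $\omega$, the pairs $(P_i,R_i)$ are independent, and $P_i$ is a polynomial of degree $q$ in $x_i$ with leading coefficient $n^{-1}\sum_{\Lambda_i}h_k^q\ge c$. Suppose that $U$ is a function of $\omega$ and of at most $d$ of the $x_i$, and that $M-d>ql$. Integrating first over the other $x_i$, and using Lemmas \ref{conv} and \ref{vdc}, we obtain
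\begin{equation}\label{basic}
|E[Ug^{(l)}(F_n)]|\le C\,E[|U|]\,\|g\|,\qquad g\in\BB_\infty.
\end{equation}
An estimate that concerns only the law of $Y$ may be proved with any value of $M$.

\begin{lemma}\label{bounds}
Let $\zeta=\sqrt{1-\theta}\,\zeta_n+\sqrt\theta\,\zeta_N'$, where $\theta\in[0,1]$, $N\ge n$, and $\zeta'_N$ is an independent copy of $\zeta_N$. Put $F=\int_0^1\wick{\zeta(s)^q}\,ds$. Fix integers $a,a',d,j,l\ge0$. For large $n$ the following bounds hold uniformly in $N,\theta,s,t$ and $g\in\BB_\infty$.
\begin{itemize}
\item[(i)] If $Q$ is a polynomial of degree at most $d$ in the values of $\zeta$, then $|E[Qg^{(l)}(F)]|\le C\|Q\|_2\|g\|$. When $\theta=0$, a factor $\psi(Y_k)$, $k\le n$, can be inserted in the expectation at the cost of a factor $\|\psi(Y_k)\|_2$.
\item[(ii)] $\|D_s^aD_t^{a'}F\|_2\le C$, and $|E[\wick{\zeta(s)^a\zeta(t)^{a'}}\,F^jg^{(l)}(F)]|\le C\|g\|$.
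\end{itemize}
\end{lemma}

\begin{proof}
One of the two coefficients in $\zeta$ is at least $2^{-1/2}$. Apply (\ref{dec}) to the corresponding process and include the other process in $\omega$. Then (\ref{basic}) holds for $F$. Expanding $Q$ in Hermite polynomials of $(x_1,\dots,x_M)$ gives a bounded number of orthogonal terms, each involving at most $d$ of the $x_i$. The factor $\psi(Y_k)$ involves one more. This proves (i).

Let $\Gamma$ be the covariance of $\zeta$. The derivative $D_s^aD_t^{a'}F$ vanishes if $a+a'>q$, and is otherwise a constant multiple of
\[
\int_0^1\Gamma(s,u)^a\Gamma(t,u)^{a'}\wick{\zeta(u)^{q-a-a'}}\,du.
\]
Its second moment is a double integral in which each variable $u$ occurs in $q$ factors bounded by $C|u-\cdot|^{-\alpha}$. Since $q\alpha<1$, H\"older's inequality in one variable and then in the other bounds it by a constant. Finally, by (\ref{ibp}) and the chain rule, the expectation in (ii) is a finite sum of terms $E[Qg^{(l')}(F)]$, where $Q$ is a product of such derivatives. Hypercontractivity gives $\|Q\|_2\le C$, and (i) applies.
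\end{proof}

We now introduce the coefficients of the expansion. For $s\in(0,1)$ and $z\in\RR$, put
\[
I_a(s)=\int_0^1|s-u|^{-a\alpha}dZ_{q-a}(u),\qquad Z^{s,z}=\sum_{a=0}^q\binom qaz^aI_a(s).
\]
For $a<q$, the variable $I_a(s)$ is a nonzero multiple integral of order $q-a$ with a nonnegative kernel; it is square integrable by the estimate just used. The last coefficient $I_q(s)$ is a positive number.

\begin{lemma}\label{coef}
There are Schwartz functions $f$, $A_j$ (for $j>q$) and $B_j$ (for $j\alpha<1$) such that
\[
\int gf=E[g(Z_q)],\qquad \int gA_j=\int_0^1\partial_z^jE[g(Z^{s,z})]\big|_{z=0}\,ds,\qquad \int gB_j=\frac{E[Z_j^2g(Z_q)]}{E[Z_j^2]}
\]
for all smooth $g$ with derivatives of polynomial growth. For every $l$, uniformly over $g\in\BB_\infty$ with $\|g\|\le1$,
\[
E[g^{(l)}(F_n)]\to\int g^{(l)}f,\quad E[F_{j,n}g^{(l)}(F_n)]\to\int g^{(l)}A_j,\quad \frac{E[F_{j,n}^2g^{(l)}(F_n)]}{E[F_{j,n}^2]}\to\int g^{(l)}B_j.
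\]
Moreover $\int yA_j(y)dy=0$, and $A_j\ne0$ if $q$ is odd or $j$ is even.
\end{lemma}

If $j\alpha<1$, it follows that $A_j(y)=E[Z_j|Z_q=y]f(y)$. The function $A_j$ continues to exist when $j\alpha\ge1$, although $Z_j$ does not.

\begin{proof}
Let $\ell_n(g)$ be one of $E[g(F_n)]$, $E[F_{j,n}g(F_n)]$ and $E[F_{j,n}^2g(F_n)]$. We first show convergence for fixed $g$. In the first and third cases this follows from Theorem \ref{nclt} and hypercontractivity. In the second case, (\ref{ibp}) gives
\[
\ell_n(g)=\int_0^1\partial_z^jE\Big[g\Big(\sum_{a=0}^q\binom qaz^a\int_0^1\Gamma_n(s,u)^a\wick{\zeta_n(u)^{q-a}}\,du\Big)\Big]\Big|_{z=0}ds.
\]
The second moment of $\int\psi(u)\wick{\zeta_n(u)^{q-a}}\,du$ is at most $C\iint|\psi(u)\psi(v)||u-v|^{-(q-a)\alpha}dudv$. In the norm defined by this integral, dominated convergence shows that $\Gamma_n(s,\cdot)^a$ tends to $|s-\cdot|^{-a\alpha}$, and that the latter is a limit of step functions. By Theorem \ref{nclt}, the inner integrals therefore converge jointly in law to the $I_a(s)$. Their moments are bounded uniformly in $s$ and $n$, so $\ell_n(g)$ has the stated limit.

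By Lemma \ref{bounds}, $|\ell_n(y^kg^{(l)})|\le C\|g\|$ for all $k,l$ and large $n$. In other words, the distribution $(y^k\ell_n)^{(l)}$ is a measure of bounded total variation. As $k$ and $l$ are arbitrary, $\ell_n$ is eventually a function whose first $l$ derivatives are bounded by $C(1+|y|)^{-k}$. By the Arzel\`a--Ascoli theorem, the limit is a Schwartz function and each derivative converges in $L^1$. This gives the uniform convergence.

Since $Z^{s,z}$ has degree $q<j$ in $z$, we have $\int yA_j=0$. In general, $\int y^kA_j$ is a sum of positive multiples of $\int_0^1E[I_{a_1}(s)\cdots I_{a_k}(s)]ds$ over $a_1+\dots+a_k=j$. These terms are nonnegative because the kernels are. If $j$ is even, the term $E[I_1(s)^j]$ is positive. If $j$ and $q$ are odd, the term $E[I_q(s)I_1(s)^{j-q}]$ is positive. In both cases $A_j\neq0$.
\end{proof}

The next lemma shows that the main effect of discretization on the law of $F_n$ is a change of variance. Its proof uses the change of covariance formula for Wick polynomials, familiar in constructive field theory \cite{GJ}.

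\begin{lemma}\label{interp}
We have $E[F_n^2]-E[Z_q^2]=O(\eps_n^2)$. Uniformly over $g\in\BB_\infty$ with $\|g\|\le1$,
\[
E[g(F_n)]=\int gf+\tfrac12\big(E[F_n^2]-E[Z_q^2]\big)\int g''f+o(\eps_n^2).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ and $F=F(\theta)$ be as in Lemma \ref{bounds}. The covariance of $\zeta$ is $\Gamma=\Gamma_n+\theta(\Gamma_N-\Gamma_n)$. Differentiate $E[g(F)]$ in $\theta$ by the Gaussian interpolation formula. By the second identity in (\ref{heat}), the terms containing $g'(F)$ cancel against the derivative of the variance in the Wick power. What remains is
\[
\frac d{d\theta}E[g(F)]=\frac{q^2}2\iint(\Gamma_N-\Gamma_n)(s,t)\,E\big[\wick{\zeta(s)^{q-1}}\ \wick{\zeta(t)^{q-1}}\,g''(F)\big]dsdt.
\]
Put $\Delta(j)=\iint_{[0,1]^2}|s-t|^{-j\alpha}\min\{1,(n|s-t|)^{-\beta}\}dsdt$. Since $1-q\alpha<\beta<1-(q-1)\alpha$, we have $\Delta(q)\le C\eps_n^2$ and $\Delta(q-1)\le Cn^{-\beta}=o(\eps_n^2)$.

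Expand the product of Wick powers by (\ref{prod}). As $E[F^2]=q!\iint\Gamma^q$, the term with $i=q-1$ contributes $\frac12E[g''(F)]\frac d{d\theta}E[F^2]$. By (\ref{cov}) and Lemma \ref{bounds}(ii), the other terms contribute $O(\Delta(q-1))$. Thus
\begin{equation}\label{deriv}
\frac d{d\theta}E[g(F)]=\frac12E[g''(F)]\,\frac d{d\theta}E[F^2]+O(\Delta(q-1)),\qquad \frac d{d\theta}E[F^2]=O(\Delta(q)).
\end{equation}
Lemma \ref{bounds} allows any number of derivatives on $g$, so the same computation for $g''$ shows that $E[g''(F(\theta))]=E[g''(F(1))]+O(\Delta(q))$. Integrating (\ref{deriv}) over $[0,1]$, we obtain
\[
E[g(F_n)]=E[g(F_N)]+\tfrac12\big(E[F_n^2]-E[F_N^2]\big)E[g''(F_N)]+O\big(\Delta(q)^2+\Delta(q-1)\big),
\]
uniformly in $N$ and $g$. Now let $N\to\infty$.
\end{proof}

The last lemma deals with the lack of regularity of $\varphi$. Let
\[
\bar\varphi(y)=E[\varphi(y+\sigma\xi_0)],\qquad V(y)=\mathrm{Var}\,\varphi(y+\sigma\xi_0).
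\]
Then $E[V(Y_0)]<\infty$, the function $\bar\varphi$ is smooth, and $\bar\varphi'(y)=\sigma^{-1}E[\varphi(y+\sigma\xi_0)\xi_0]$. By (\ref{heat}), $\bar\varphi(Y_k)=\wick{Y_k^q}+\sum_{j>q}c_j\wick{Y_k^j}$. Since $Y_k$ has variance less than one, this series can be differentiated term by term in $L^2$.

\begin{lemma}\label{key}
Let $T_n=\eps_n^{-1}\log n$ and $\vartheta=\alpha/(4q)$, and fix $M$. Outside an event in $\sigma(\omega)$ of probability $o(\eps_n^2)$, the conditional law of $P_i+R_i$ given $\omega$ is smoothing up to $4T_n$, with a constant $C_0$ independent of $n$.
\end{lemma}

\begin{proof}
Let $1\le t\le4T_n$ and $g\in\BB_t$ with $\|g\|\le1$. Write $E_\xi$ for integration over $\xi$ alone. For fixed $\omega$, regard $G(y,x)=E_\xi[g(y+R_i)]$ as a function of $y$ and of $x=x_i$. Differentiating the Gaussian density of $X_k$ given $Y_k$, we get
\[
\partial_xG=\sqrt{r_n}\sum_{k\in\Lambda_i}h_k\Big(\frac1\sigma E_\xi[g(y+R_i)\xi_k]-\frac q{a_n}\wick{Y_k^{q-1}}\,E_\xi[g'(y+R_i)]\Big).
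\]
Put $N_k=\varphi(X_k)-\bar\varphi(Y_k)$ and $\tau=4T_n/a_n=4n^{-1/2}\log n$. The variable $U=y+R_i-N_k/a_n$ does not depend on $\xi_k$. By Bernstein's inequality,
\begin{align*}
|g(y+R_i)-g(U)-g'(U)N_k/a_n|&\le2ta_n^{-1}|N_k|\min\{\tau|N_k|,1\},\\
|g'(y+R_i)-g'(U)|&\le2t\min\{\tau|N_k|,1\}.
\end{align*}
Since $E_\xi[N_k\xi_k]=\sigma\bar\varphi'(Y_k)$, these inequalities imply
\[
\Big|\frac1\sigma E_\xi[g(y+R_i)\xi_k]-\frac{\bar\varphi'(Y_k)}{a_n}E_\xi[g'(y+R_i)]\Big|\le\frac{Ct}{a_n}\psi_n(Y_k),
\]
where
\[
\psi_n(Y_k)=E_\xi\big[|\xi_kN_k|\min\{\tau|N_k|,1\}\big]+E_\xi\big[|\xi_kN_k|\big]\,E_\xi\big[\min\{\tau|N_k|,1\}\big].
\]
Consequently $\sup_y|\partial_xG|\le Ct(|\Theta_1|+\Theta_2)$, with
\[
\Theta_1=\frac{\sqrt{r_n}}{a_n}\sum_{k\in\Lambda_i}h_k\sum_{j>q}jc_j\wick{Y_k^{j-1}},\qquad \Theta_2=\frac{\sqrt{r_n}}{a_n}\sum_{k=1}^n\psi_n(Y_k).
\]
The variable $\Theta=E[|\Theta_1|+\Theta_2\,|\,\omega]$ does not depend on $t$ or $g$. On the event $\{\Theta\le n^{-\alpha/4}\}$, we apply Lemma \ref{vdc} to all translates of $g$. As $t\le n$ for large $n$, this yields
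\[
\sup_y|E[g'(y+P_i+R_i)|\omega]|\le Ct(t^{-1}+n^{-\alpha/4})^{1/q}\le C_0t^{1-\vartheta}.
\]
It remains to show that $\PP(\Theta>n^{-\alpha/4})=o(\eps_n^2)$.

Split $\Theta_1=\Theta_1'+\Theta_1''$ according to $j\le J_0$ or $j>J_0$. By (\ref{var}) and hypercontractivity, every $L^k$ norm of $\Theta_1'$ is $O(\sqrt{r_n})$, while $\|\Theta_1''\|_2\le C\sqrt{r_n}\,\eps_n$.

For $0\le s<1$, the inequality $\min\{z,1\}\le z^s$ and H\"older's inequality give $\psi_n\le C\tau^sV^{(1+s)/2}$. With $s=0$ we get $\|\psi_n(Y_0)\|_2\le C$. With $s=1-\alpha/4$ we get $\|\psi_n(Y_0)\|_{2/(1+s)}\le C\tau^s$, so the coefficients of order less than $J_0$ in the Wick expansion of $\psi_n(Y_0)$ are $O(\tau^s)$. Use the triangle inequality for these orders and (\ref{var}) for the others. Then
\[
\|\Theta_2\|_2\le C\frac{\sqrt{r_n}}{a_n}(n\tau^s+\sqrt n)\le C\eps_nn^{-3\alpha/8}\log n.
\]
By the inequalities of Jensen and Markov, $\PP(\Theta>n^{-\alpha/4})$ is at most $C\eps_n^2n^{-\alpha/4}\log^2n$ plus a negligible term coming from $\Theta_1'$.
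\end{proof}

We can now state the expansion. Set
\[
u_n=c_mr_n^{(m-q)/2},\qquad v_n=E[S_n^2]-E[Z_q^2],\qquad \delta_n=|u_n|+w_n(p).
\]
Let $A=A_m$, with $u_n=0$ and $A=0$ if $m=\infty$. Let $B=B_p$ if $p\alpha<1$, and $B=f$ otherwise. The Edgeworth density is
\[
\EE_n=f-u_nA'+\tfrac12v_nB''.
\]

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $\varphi=H_q+\sum_{j>q}c_jH_j$ be any function with $E[\varphi(X_0)^2]<\infty$.
\begin{itemize}
\item[(i)] We have
\[
\sup_{y\in\RR}\Big|\PP(S_n\le y)-\PP(Z_q\le y)+u_nA(y)-\tfrac12v_nB'(y)\Big|=o(\delta_n).
\]
\item[(ii)] If the law of $\varphi(X_0)$ has a nonzero absolutely continuous part, then
\[
\sup_{O\ \mathrm{Borel}}\Big|\PP(S_n\in O)-\int_O\EE_n\Big|=o(\delta_n).
\]
\item[(iii)] If $\varphi(X_0)$ takes its values in $y_0+d\ZZ$, with maximal span $d>0$, then
\[
\sum_{y\in(ny_0+d\ZZ)/a_n}\Big|\PP(S_n=y)-\frac d{a_n}\EE_n(y)\Big|=o(\delta_n).
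\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $w_n=w_n(p)$, $T=T_n$ and $R=S_n-F_n$. In Steps 1--3, all estimates are uniform over $g\in\BB_T$ with $\|g\|\le1$. Step 4 removes the restriction on the spectrum. We will use
\begin{equation}\label{cond}
\bar R:=E[R|Y]=\sum_{j>q}c_jr_n^{(j-q)/2}F_{j,n},\qquad E[R^2|Y]=\bar R^2+\frac1{a_n^2}\sum_{k=1}^nV(Y_k),
\end{equation}
and the same identities for each block. With (\ref{var}) they give $E[R_i^2]\le Cw_n$. We also write $\varphi_J=\sum_{j\ge J}c_jH_j$ for $J\ge J_0$.

\medskip\noindent
{\it Step 1.} We apply Theorem \ref{general} to the blocks (\ref{blocks}), with $\GG=\sigma(\omega)$, $\vartheta=\alpha/(4q)$ and $M>3+3/\vartheta$. Its conditions (i) and (ii) follow from Lemmas \ref{vdc} and \ref{key}. For (iii), note that the part of $R_i$ coming from $\varphi_J$ has second moment at most $C\eps_n^2\|\varphi_J(X_0)\|_2^2$, with $C$ independent of $J$. The rest of $R_i$ is a polynomial of degree less than $J$, whose fourth moment is $O(w_n^2)$. Since $\|\varphi_J(X_0)\|_2\to0$, the sequence $R_i^2/w_n$ is uniformly integrable. Hence
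\begin{equation}\label{s1}
E[g(S_n)]=E[g(F_n)]+E[\bar Rg'(F_n)]+\tfrac12E[R^2g''(F_n)]+o(w_n).
\end{equation}

\medskip\noindent
{\it Step 2.} We show that
\begin{equation}\label{s2}
E[\bar Rg'(F_n)]=u_n\int g'A+o(\delta_n).
\end{equation}
Fix $J$ such that $r_n^{(J-q)/2}=o(\eps_n^2)$, with $J>m$ if $m$ is finite. By (\ref{ibp}), the terms of $\bar R$ with $j\ge J$ contribute
\[
r_n^{(J-q)/2}\,\frac1n\sum_{k=1}^nE\big[\psi(Y_k)\,D_{k/n}^J\big(g'(F_n)\big)\big],\qquad \psi(Y_k)=\sum_{j\ge J}c_j\wick{Y_k^{j-J}}.
\]
We have $\|\psi(Y_k)\|_2\le\|\varphi(X_0)\|_2$. By the chain rule and Lemma \ref{bounds}, the expectations are uniformly bounded, so this contribution is $o(\eps_n^2)$. If $q$ is even and $j$ is odd, then $E[F_{j,n}g'(F_n)]=0$, by the symmetry $Y\mapsto-Y$. Thus all terms with $j<m$ vanish. By Lemma \ref{coef}, the term $j=m$ equals $u_n\int g'A+o(|u_n|)$, and those with $m<j<J$ are $o(|u_n|)$.

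\medskip\noindent
{\it Step 3.} We show that
\begin{equation}\label{s3}
E[R^2g''(F_n)]=E[R^2]\int g''B+o(w_n).
\end{equation}
The sequence $Y$ is ergodic, so $n^{-1}\sum_{k\in\Lambda_i}(V(Y_k)-E[V(Y_0)])\to0$ in $L^1$. By (\ref{basic}), the last term of (\ref{cond}) therefore contributes $\eps_n^2E[V(Y_0)]\int g''f+o(\eps_n^2)$.

Next, $\bar R^2$ is a sum of products of two blocks. By (\ref{basic}), removing from each block of $\bar R$ some Wick orders of total $L^2$ norm at most $\eta\sqrt{w_n}$, where $\eta\le1$, changes both $E[\bar R^2g''(F_n)]$ and $E[\bar R^2]$ by at most $C\eta w_n$.

Suppose that $p\alpha<1$. Then $\eps_n^2$ and $w_n(p+1)$ are $o(w_n)$, so we may replace $\bar R$ by $c_pr_n^{(p-q)/2}F_{p,n}$. Now (\ref{s3}) follows from Lemma \ref{coef}.

Suppose that $p\alpha\ge1$. Removing the orders $j\ge J$ with $J$ large, we may assume that $\bar R$ is a finite sum. Expand $F_{j,n}F_{k,n}$ by (\ref{prod}), where $j,k\ge p$. The terms with $j=k=i$ add up to $E[\bar R^2]E[g''(F_n)]$. By Lemma \ref{bounds}(ii), a term with $j+k>2i$ is at most
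\[
Cr_n^{(j+k)/2-q}\iint|\Gamma_n|^i\le Cr_n^{(j+k)/2-i}w_n(i).
\]
If $i\alpha<1$, this is $O(r_n^{p-q})=o(w_n)$. If $i\alpha\ge1$, it is $O(r_n^{1/2}\eps_n^2\log n)=o(w_n)$. This proves (\ref{s3}).

Since $E[F_nR]=E[F_n\bar R]=0$, we have $v_n=E[F_n^2]-E[Z_q^2]+E[R^2]=O(w_n)$. Moreover, either $B=f$ or $\eps_n^2=o(w_n)$. Lemma \ref{interp} and (\ref{s1})--(\ref{s3}) therefore give
\begin{equation}\label{band}
E[g(S_n)]=\int g\,\EE_n+o(\delta_n).
\end{equation}

\medskip\noindent
{\it Step 4.} Let $\pi_n$ be the law of $S_n$, and let $f_n=\pi_n*K_T$. Applying (\ref{band}) to $g*K_T$ for bounded $g$ shows that $\|f_n-\EE_n*K_T\|_{L^1}=o(\delta_n)$. The functions $\EE_n$ are bounded in the Schwartz space, so $\EE_n*K_T-\EE_n$ and its derivative are negligible in $L^1$. With Bernstein's inequality we obtain
\begin{equation}\label{L1}
\|f_n-\EE_n\|_{L^1}=o(\delta_n),\qquad \|f_n'-\EE_n'\|_{L^1}=o(T\delta_n),\qquad \|f_n\|\le C(1+T\delta_n).
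\end{equation}

To compare $\pi_n$ with $f_n$ we use the classical splitting method; see for instance \cite{BC}. For any $L$, the laws of $y+\sigma\xi_0$ with $|y|\le2$ dominate a fixed multiple of Lebesgue measure on $[-L,L]$. As $\varphi$ is not almost everywhere constant, the laws of $\varphi(y+\sigma\xi_0)$, $|y|\le2$, all dominate $c_1\nu$, for some $c_1>0$ and some nondegenerate probability measure $\nu$ with compact support. In case (ii) we can choose $\nu$ with a bounded density, and in case (iii) with finite support and maximal span $d$.

If fewer than $n/2$ indices $k\le n$ satisfy $|Y_k|\le2$, then $n^{-1}\sum_k\wick{Y_k^2}>1$. This average has $L^2$ norm $O(r_n)$, so the event has negligible probability by hypercontractivity. Otherwise, given $Y$, at least $n/2$ of the independent variables $\varphi(X_k)$ can be drawn from $\nu$ with probability $c_1$ each. Let $\nu_n$ be the law of $a_n^{-1}$ times a sum of $\lfloor c_1n/4\rfloor$ independent variables with law $\nu$. The binomial tail bound gives
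\[
\pi_n=\nu_n*\pi_n'+\pi_n'',
\]
where $\pi_n'$ and $\pi_n''$ are positive measures of mass at most one, and the mass of $\pi_n''$ is negligible. There is $\tau_0>0$ such that $|\widehat\nu(\lambda)|\le e^{-c\lambda^2}$ for $|\lambda|\le\tau_0$. Since $T/a_n=n^{-1/2}\log n$,
\begin{equation}\label{tail}
|\widehat{\nu}_n(\lambda)|\le e^{-c\log^2n},\qquad T/2\le|\lambda|\le\tau_0a_n.
\end{equation}

For (i), Esseen's smoothing inequality \cite[Section XVI.3]{Fe} gives
\[
\sup_y\Big|\PP(S_n\le y)-\int_{-\infty}^yf_n\Big|\le C\int_{T/2\le|\lambda|\le\tau_0a_n}\frac{|\widehat\pi_n(\lambda)|}{|\lambda|}d\lambda+\frac{C\|f_n\|}{a_n}.
\]
The integral is negligible by (\ref{tail}). The last term is $o(\delta_n)$, because $1/a_n=o(\eps_n^2)$ and $T/a_n\to0$. With (\ref{L1}) this proves (i).

In case (ii), $\widehat\nu$ belongs to $L^2$, its derivative is bounded, and $\sup_{|\lambda|\ge\tau_0}|\widehat\nu(\lambda)|<1$. Hence $\widehat\nu_n(1-\widehat K_T)$ and its derivative are negligible in $L^2$. This makes $\nu_n-\nu_n*K_T$ negligible in $L^1$. So $\pi_n-f_n\,dy$ is negligible in total variation, and (\ref{L1}) gives (ii).

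In case (iii) we can take $\tau_0=\pi/d$. By Fourier inversion and (\ref{tail}), the difference $\nu_n(\{y\})-\frac d{a_n}\nu_n*K_T(y)$ is negligible, uniformly over the lattice of span $d/a_n$ that carries $\nu_n$. The sum of its absolute values over that lattice is negligible too, since $\nu_n$ is supported in $[-Cn,Cn]$ and $K$ decreases rapidly. It follows that $\sum_y|\pi_n(\{y\})-\frac d{a_n}f_n(y)|$ is negligible, the sum being over the lattice in (iii). Finally, by (\ref{L1}),
\[
\frac d{a_n}\sum_y|f_n(y)-\EE_n(y)|\le\|f_n-\EE_n\|_{L^1}+\frac d{a_n}\|f_n'-\EE_n'\|_{L^1}=o(\delta_n).\qedhere
\]
\end{proof}

To read off the exact rate we need the size of $v_n$. Let $\rho_*(k)=\int_0^1\int_0^1|k+s-t|^{-q\alpha}dsdt$. When $p\alpha>1$, define
\begin{equation}\label{b}
b=q!\sum_{k\in\ZZ}\big(\rho(k)^q-\kappa^q\rho_*(k)\big)+\sum_{j>q}j!\,c_j^2\sum_{k\in\ZZ}\rho(k)^j.
\end{equation}
The first series converges absolutely by (H1).

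\begin{corollary}\label{order}
Under the assumptions of Theorem \ref{main}, $d_K(S_n,Z_q)\asymp\delta_n$, which is (\ref{rate}), except when $p\alpha>1$, $(m+q)\alpha>2$ and $b=0$. In that case $d_K(S_n,Z_q)=o(n^{q\alpha-1})$. Under the assumption of part {\rm(ii)}, the same statements hold for the total variation distance.
\end{corollary}

\begin{proof}
By scaling, $E[Z_q^2]=q!\,\kappa^qa_n^{-2}\sum_{k,l\le n}\rho_*(k-l)$. Hence
\[
v_n=\eps_n^2\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\Big(q!\big(\rho(k)^q-\kappa^q\rho_*(k)\big)+\sum_{j>q}j!\,c_j^2\rho(k)^j\Big).
\]
If $p\alpha\le1$, the term $j=p$ dominates and $v_n\asymp w_n(p)$. If $p\alpha>1$, then $v_n=(b+o(1))\eps_n^2$. Also, $u_n=o(\eps_n^2)$ if and only if $(m+q)\alpha>2$. Thus $|u_n|+|v_n|$ is $o(\delta_n)$ in the exceptional case, and has the order of $\delta_n$ otherwise.

We have $\int yB'=-1$ and $\int yA=0$, and $A\ne0$ when $m<\infty$, by Lemma \ref{coef}. So $B'\neq0$, and $A$ and $B'$ are linearly independent when $m<\infty$. Therefore both $\|u_nA-\frac12v_nB'\|$ and $\|u_nA'-\frac12v_nB''\|_{L^1}$ have the order of $|u_n|+|v_n|$, and Theorem \ref{main} gives the result.
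\end{proof}

The exceptional case does not occur for the Hermite variations of fractional Brownian motion.

\begin{corollary}\label{fbm}
Let $X$ be fractional Gaussian noise with Hurst parameter $H\in(1-\frac1{2q},1)$, so that $\alpha=2-2H$ and $\kappa=H(2H-1)$. Let $\varphi=H_q$. Then $b<0$ and
\[
d_{TV}(S_n,Z_q)\sim\frac{|b|\,\|f''\|_{L^1}}{4\kappa^q}\,n^{2q(1-H)-1},\qquad d_K(S_n,Z_q)\sim\frac{|b|\,\|f'\|}{2\kappa^q}\,n^{2q(1-H)-1}.
\]
\end{corollary}

\begin{proof}
Here $\rho(k)=\kappa\int_0^1\int_0^1|k+s-t|^{-\alpha}dsdt$. This gives (H1), and Jensen's inequality gives $\rho(k)^q<\kappa^q\rho_*(k)$ for every $k$. The spectral density is a multiple of $(1-\cos\lambda)\sum_{j\in\ZZ}|\lambda+2\pi j|^{\alpha-3}$, and the term $j=0$ gives (H2). Now apply Theorem \ref{main}, with $u_n=0$, $B=f$ and $v_n\sim b\eps_n^2$.
\end{proof}

\medskip\noindent
{\bf Remark 1.} The rate in Corollary \ref{fbm} is not an effect of the normalization. If $S_n$ is rescaled to have exactly the variance of $Z_q$, a change of variables in Theorem \ref{main} replaces $B'$ by $B'+yf/E[Z_q^2]$. When $B=f$ this function is not zero, because $Z_q$ is not Gaussian.

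\medskip\noindent
{\bf Remark 2.} In the proof of Theorem \ref{main}, the condition $\beta>1-q\alpha$ was used only in Lemma \ref{interp}. For smaller $\beta>0$, formula (\ref{deriv}) still gives $E[g(F_n)]=\int gf+O(\Delta(q))$. The theorem then holds with an additional error $O(n^{-\beta})$, or $O(n^{-\beta}\log n)$ if $\beta=1-q\alpha$. Condition (H2) was used only in Lemma \ref{split}, and we do not know whether it can be removed. We have not treated sums that converge to generalized Rosenblatt laws with unequal exponents.

\end{document}
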